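\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand\G{\boldsymbol G}
\newcommand\T{\boldsymbol T}
\newcommand\GAM{\boldsymbol\Gamma}
\newcommand\SIGMA{\boldsymbol\sigma}
\newcommand\ETA{\boldsymbol\eta}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\fT{\mathfrak T}
\newcommand\eps{\varepsilon}
\newcommand\thet{\vartheta}
\newcommand\Erw{\mathrm E}
\newcommand\pr{\mathrm P}
\newcommand\marg{\downarrow}
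\newcommand\reroot{\uparrow}
\newcommand\tensor{\otimes}
\newcommand\TV[1]{\left\|{#1}\right\|}
\newcommand\KL[2]{D({#1}\,\|\,{#2})}
\newcommand\bemph[1]{{\bfseries\itshape #1}}

\begin{document}

\title{The Bethe free energy by way of the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The cavity method predicts that the free energy of a spin system on a sparse random factor graph is given by the Bethe formula when two randomly chosen spins are nearly independent.
Bapst and Coja-Oghlan [Random Structures \& Algorithms 2016] proved a theorem to this effect for general configuration models, by means of a regularity lemma for probability measures and a conditional second moment argument.
We give a short, self-contained proof of their theorem.
It rests on the chain rule for entropy, one variance calculation and a greedy switching procedure.
Two of the original hypotheses turn out to be unnecessary.

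\bigskip
\noindent
\emph{Mathematics Subject Classification:} 05C80, 82B44
\end{abstract}

\maketitle

\section{Introduction}\label{Sec_intro}

\noindent
On a tree the partition function of a spin system can be written down exactly in terms of the marginals of the Gibbs measure.
The resulting expression is known as the Bethe formula.
A sparse random graph looks like a tree from almost all of its vertices, and so one may hope that the formula remains asymptotically correct there.
In general it does not.
In the random $k$-SAT model or the Potts antiferromagnet, for instance, long-range correlations set in at high density and low temperature.
According to the {\em cavity method} of statistical physics such correlations are the only obstacle~\cite{pnas,MM}.

Bapst and Coja-Oghlan~\cite{BCO} turned this idea into a theorem about random factor graphs with prescribed bounded degrees and arbitrary positive weight functions.
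Suppose that the spins of two random variable nodes are nearly independent, with marginals that can be read off their neighbourhoods.
Then the Bethe formula is an upper bound on the free energy.
If the same is true in the {\em planted model}, where graphs are reweighted by their partition function, then the bound is tight.

Their proof is substantial.
It develops a Szemer\'edi-type regularity lemma for measures on $\Omega^n$, and uses it to show that decorrelation passes to the square of the Gibbs measure and that typical samples have the right statistics.
Truncated moments are then computed in a generalised configuration model.
To return to the original model, short cycles have to be counted and removed, with rare and common neighbourhoods treated separately.

The aim of this paper is to prove the theorem, in full generality, without this machinery.
We keep the plan of~\cite{BCO}, which is to condition on the local structure and to compare one replica with two, but we carry it out by means of two observations.
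First, we apply the chain rule to the entropy of a graph and two samples from its Gibbs measure.
Subadditivity disposes of all terms but one, and the remaining term only requires a variance bound.
The outcome is a single inequality, valid for {\em any} distribution on factor graphs, that yields both halves of the theorem.
Second, we never remove a short cycle, because we never create one.
Switching two distant edges with the same tree-like surroundings leaves all neighbourhoods intact, and a greedy sequence of such switchings produces as many graphs as we need.
As a by-product, the ``high girth'' assumption of~\cite{BCO} can be dropped, and for the exact formula it is enough to assume decorrelation in the planted model.

Section~\ref{Sec_factor} introduces the models.
In Section~\ref{Sec_Bethe} we state the result, Theorem~\ref{Thm_main}, and derive it from two inequalities.
These are proved in Section~\ref{Sec_local}.

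\subsection*{Related work}
The definitions below are those of~\cite{BCO}, and we know of no other proof of its main theorem at this level of generality.
Coja-Oghlan and Perkins~\cite{CP} obtained the Bethe formula without any hypothesis on the planted model for Poisson and for regular factor graphs, in the latter case assuming decorrelation in a percolated version of the model.
Their argument combines the regularity lemma of~\cite{BCO} with the Aizenman--Sims--Starr scheme; see also~\cite{CPS}.
Recently Chen, Wang and Zhang~\cite{CWZ} showed that, away from the threshold, decorrelation is equivalent to the Bethe formula for the hard-core model and the Potts antiferromagnet on random regular graphs.
For results on locally tree-like graphs under uniqueness assumptions we refer to~\cite{DMS}.

Several of our ingredients have precedents.
Colouring edges by their neighbourhoods is the idea of Bordenave and Caputo~\cite{BC}, which is used in~\cite{BCO} as well.
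Switchings are a standard means of controlling short cycles~\cite{MWW}.
Closest in spirit to our two-replica inequality is the work of Backhausz, Bordenave and Szegedy~\cite{BBS} and of Shriver~\cite{Shriver}, where the second moment condition takes the form of an entropy inequality for self-couplings of a process on a tree.
Passing from the planted to the uniform model by concentration goes back to Achlioptas and Coja-Oghlan~\cite{ACO}, and the divergence between the two models is tied to the free energy in~\cite{CKPZ}.
Finally, Lemma~\ref{Lemma_transport} is the usual martingale bound~\cite[Theorem~2.19]{Wormald}, put in the dual form of Bobkov and G\"otze~\cite{BG}.

\subsection*{Notation}
We write $\cP(\cX)$ for the set of probability measures on $\cX$, $\TV{\,\cdot\,}$ for total variation distance and $\cL(X)$ for the law of $X$.
For $\mu\in\cP(\Omega^V)$ the laws of $\sigma(x)$ and of $(\sigma(x),\sigma(y))$ are $\mu_{\marg x}$ and $\mu_{\marg x,y}$, and $\langle f\rangle_\mu$ is the mean of $f$.
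Entropy and Kullback--Leibler divergence, of measures or of random variables, are denoted by $H$ and $D$.
Constants in $O(\,\cdot\,)$ depend only on the parameters $\Delta,\Omega,\Psi,\Theta$ of Section~\ref{Sec_factor}, while those in $O_r(\,\cdot\,)$ may also depend on $r$.

Besides the chain rule and subadditivity we need three elementary facts.
The first is Gibbs' inequality: if $X$ takes values in a finite set $\cX$ and $f:\cX\to\mathbb R$, then
\begin{equation}\label{eqGibbs}
H(X)+\Erw f(X)\leq\ln\sum_{x\in\cX}\exp(f(x)),
\end{equation}
with equality if $\cL(X)$ is proportional to $\exp(f)$.
For the other two let $|\cX|=O(1)$.
Since $u\ln u$ is $\frac12$-H\"older on $[0,1]$, for $\nu,\nu'\in\cP(\cX)$ and for $\cX$-valued $X,X'$ we have
\begin{equation}\label{eqHolder}
|H(\nu)-H(\nu')|=O(\TV{\nu-\nu'}^{1/2}),\qquad H(X|X')=H(X,X')-H(X',X')=O(\pr[X\neq X']^{1/2}).
\end{equation}
Finally, by Stirling's formula, for $N\geq1$, $q\in\cP(\cX)$ and integers $0\leq k_\omega\leq N$,
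\begin{equation}\label{eqStirling}
\sum_{\omega\in\cX}\ln k_\omega!=\ln N!-NH(q)+O\Big(\Big(1+\sum_{\omega\in\cX}|k_\omega-Nq(\omega)|\Big)\ln(2N)\Big).
\end{equation}

\section{Factor graphs}\label{Sec_factor}

\subsection{Random factor graphs}
Fix an integer $\Delta\geq1$, a finite set $\Omega$ of spins, a finite set $\Theta$ of types and a finite set $\Psi$ of weight functions $\Omega^h\to(0,\infty)$ with $h\in[\Delta]$.

\begin{definition}
A \bemph{model} $\cM$ of size $n$ is specified by the following data.
\begin{description}
\item[M1] A set $V$ of $n$ variable nodes, a finite set $F$ of constraint nodes, and degrees $d:V\cup F\to[\Delta]$.
A node $v$ has the \bemph{clones} $(v,1),\ldots,(v,d(v))$; the sets of variable and of constraint clones are $C_V$ and $C_F$.
\item[M2] A type in $\Theta$ for each clone, such that every type occurs equally often in $C_V$ and in $C_F$.
\item[M3] A weight function $\psi_a\in\Psi$ of arity $d(a)$ for each $a\in F$.
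\end{description}
A \bemph{factor graph} is a type-preserving bijection $G:C_V\to C_F$.
We let $\cG$ be the set of all of them and $\G$ a uniformly random one.
\end{definition}

We regard $G$ as a bipartite multigraph on $V\cup F$ with one edge for each matched pair of clones; a double edge counts as a cycle.
To \bemph{switch} two variable clones of the same type is to exchange their partners.

An assignment $\sigma:V\to\Omega$ induces spins $\sigma^G:C_F\to\Omega$ on the constraint clones via $\sigma^G(G(x,i))=\sigma(x)$.
For any $\eta:C_F\to\Omega$ put $\eta_a=(\eta(a,j))_{j\in[d(a)]}$ and $\psi(\eta)=\prod_{a\in F}\psi_a(\eta_a)$.
Changing $\eta$ at one clone alters $\ln\psi(\eta)$ by $O(1)$.
The \bemph{partition function} and the \bemph{Gibbs measure} of $G$ are
$$Z(G)=\sum_{\sigma:V\to\Omega}\psi(\sigma^G),\qquad\mu_G(\sigma)=\psi(\sigma^G)/Z(G).$$

\begin{lemma}\label{Lemma_transport}
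Any random $\GAM\in\cG$ satisfies $|\Erw\ln Z(\GAM)-\Erw\ln Z(\G)|=O\big(\sqrt{n\KL\GAM\G}\big)$.
\end{lemma}
\begin{proof}
Expose the at most $\Delta n$ edges of $\G$ one at a time.
The completions of any two outcomes of a step are in bijection via one switching, which changes $\ln Z$ by $O(1)$.
Thus the Doob martingale of $X=\ln Z(\G)$ has increments $O(1)$, and the Azuma--Hoeffding bound gives $\ln\Erw\exp(u(X-\Erw X))=O(u^2n)$ for all real $u$.
As $\KL\GAM\G=\ln|\cG|-H(\GAM)$, (\ref{eqGibbs}) yields $u(\Erw\ln Z(\GAM)-\Erw X)\leq\KL\GAM\G+O(u^2n)$.
Now optimise over $u$.
\end{proof}

\subsection{Local weak convergence}
A \bemph{template} is a connected, possibly infinite factor graph with a root node, considered up to isomorphisms that respect the root, the two kinds of nodes, the numbering and types of the clones, and the weight functions.
The \bemph{ball} $\partial^r[G,v]$ is the isomorphism class of the subgraph induced on the nodes within distance $r$ of $v$, rooted at $v$; nodes on its boundary keep their unmatched clones.
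There are $O_r(1)$ possible balls of radius $r$.
The ball around the root of a template $T$ is $\partial^rT$.

Let $\fT$ be the set of acyclic templates, with the $\sigma$-algebra generated by the maps $\partial^r$.
It splits into the sets $\cV$ and $\cF$ of templates rooted at a variable and at a constraint node.
We write $d_T$ for the degree of the root, $\psi_T$ for its weight function if $T\in\cF$, and $T\reroot j$ for $T$ re-rooted at the $j$th neighbour of the root.

Let $\thet\in\cP(\fT)$ and let $\T$ have law $\thet$.
A sequence $\underline\cM=(\cM_n)_n$ of models of size $n$ \bemph{converges locally} to $\thet$ if for every $r$ and every ball $T$ of radius $r$,
\begin{equation}\label{eqLocal}
\frac{|\{v\in V\cup F:\partial^r[\G,v]=T\}|}{|V|+|F|}\ \to\ \pr[\partial^r\T=T]\qquad\mbox{in probability as }n\to\infty.
\end{equation}
In this case $|F|/n\to\pr[\T\in\cF]/\pr[\T\in\cV]\in[1/\Delta,\Delta]$.

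\medskip\noindent
{\em For the remainder of the paper $\underline\cM$ converges locally to $\thet\in\cP(\fT)$. The dependence on $n$ is mostly suppressed.}

\subsection{The planted distribution}
Let $\cT_\ell$ be the $\sigma$-algebra on $\cG$ generated by the balls $\partial^\ell[G,x]$, $x\in V$, and $\partial^{\ell+1}[G,a]$, $a\in F$.
The \bemph{planted} factor graph $\hat\G_\ell$ has the law
$$\pr[\hat\G_\ell=G]=\pr[\G=G]\cdot\frac{Z(G)}{\Erw[Z|\cT_\ell](G)}.$$
By construction the laws of $\hat\G_\ell$ and $\G$ agree on $\cT_\ell$.
Hence, taking the logarithm of the density and averaging over $\hat\G_\ell$, we find
\begin{equation}\label{eqPlanted}
\Erw\ln Z(\hat\G_\ell)=A_\ell+D_\ell,\qquad\mbox{where}\quad A_\ell=\Erw\ln\Erw[Z(\G)|\cT_\ell],\quad D_\ell=\KL{\hat\G_\ell}{\G}.
\end{equation}

\section{The Bethe free energy}\label{Sec_Bethe}

\subsection{The prediction}
For $\psi\in\Psi$ of arity $h$ and $q_1,\ldots,q_h\in\cP(\Omega)$ let
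$$\Phi_\psi(q_1,\ldots,q_h)=\max\{H(\nu)+\langle\ln\psi\rangle_\nu:\nu\in\cP(\Omega^h),\ \nu_{\marg j}=q_j\mbox{ for all }j\in[h]\}.$$
If $\nu$ has marginals $q_j$, then resampling each coordinate through an optimal coupling of $q_j$ and $q_j'$ gives a measure with marginals $q_j'$ within distance $\sum_j\|q_j-q_j'\|$ of $\nu$.
So by (\ref{eqHolder}),
\begin{equation}\label{eqPhi}
|\Phi_\psi(q_1,\ldots,q_h)-\Phi_\psi(q_1',\ldots,q_h')|=O\Big(\sum_{j\in[h]}\|q_j-q_j'\|^{1/2}\Big).
\end{equation}

\begin{definition}
A \bemph{marginal assignment} $p$ is a measurable map $T\mapsto p_T$ on $\fT$ with two properties.
\begin{description}
\item[MA1] If $T\in\cV$, then $p_T\in\cP(\Omega)$.
\item[MA2] If $T\in\cF$, then $p_T\in\cP(\Omega^{d_T})$ attains the maximum that defines $\Phi_{\psi_T}(p_{T\reroot1},\ldots,p_{T\reroot d_T})$.
\end{description}
Its \bemph{Bethe free energy} is
\begin{equation}\label{eqBethe}
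\cB_\thet(p)=\Erw[(1-d_{\T})H(p_{\T})|\cV]+\frac{\pr[\T\in\cF]}{\pr[\T\in\cV]}\,\Erw[\Phi_{\psi_{\T}}(p_{\T\reroot1},\ldots,p_{\T\reroot d_{\T}})|\cF].
\end{equation}
\end{definition}

Fix a marginal assignment $p$.
For a ball $T$ of radius $r$ around a variable node let $p_{r,T}=\Erw[p_{\T}|\partial^r\T=T]$, or the uniform distribution if $\pr[\partial^r\T=T]=0$.
In a factor graph $G$ we attach the distribution $p^r_{G,x}=p_{r,\partial^r[G,x]}$ to the variable $x$, and we put $p^r_{G,w}=p^r_{G,x}$ for each constraint clone $w$ matched to a clone of $x$.
The finite counterpart of (\ref{eqBethe}) is
$$\cB_r(G)=\sum_{x\in V}(1-d(x))H(p^r_{G,x})+\sum_{a\in F}\Phi_{\psi_a}\big(p^r_{G,(a,1)},\ldots,p^r_{G,(a,d(a))}\big).$$

\begin{lemma}\label{Lemma_limit}
The limit $b_r=\lim_{n\to\infty}\frac1n\Erw\cB_r(\G)$ exists.
As $r\to\infty$ we have $b_r\to\cB_\thet(p)$ and $\eps_r:=\Erw[\|p_{r,\partial^r\T}-p_{\T}\|\,|\cV]\to0$.
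\end{lemma}
\begin{proof}
Each summand of $\cB_r$ is a function of a ball of radius $r$ or $r+1$.
So by (\ref{eqLocal}) the limit exists and equals the right side of (\ref{eqBethe}) with every $p_T$ replaced by $p_{r,\partial^rT}$.
By martingale convergence $p_{r,\partial^rT}\to p_T$ for all $T\in\cV$ outside a $\thet$-null set.
Since a variable has at most $\Delta$ neighbours, (\ref{eqLocal}) also implies that
$$\pr[\T\in\cF,\ d_{\T}\geq j,\ \T\reroot j\in S]\leq\Delta\,\pr[\T\in S]$$
for all $S\subset\cV$ that are determined by a ball of finite radius, and thus for all measurable $S\subset\cV$ by the monotone class theorem.
Hence, given $\cF$, almost surely all the trees $\T\reroot j$ avoid the null set too.
The lemma follows from (\ref{eqPhi}) and bounded convergence.
\end{proof}

\subsection{The main result}
Set
$$\delta_\ell(G)=\frac1{n^2}\sum_{x,y\in V}\TV{\mu_{G\marg x,y}-p^\ell_{G,x}\tensor p^\ell_{G,y}}.$$
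The sequence $\underline\cM$ is \bemph{$p$-symmetric} if for each $\eps>0$ and all $\ell>\ell_0(\eps)$ we have $\lim_{n\to\infty}\pr[\delta_\ell(\G)>\eps]=0$.
Its \bemph{planted distribution is $p$-symmetric} if the same holds with $\hat\G_\ell$ in place of $\G$.

\begin{theorem}\label{Thm_main}
Let $\underline\cM$ converge locally to $\thet\in\cP(\fT)$ and let $p$ be a marginal assignment.
\begin{enumerate}
\item[(i)] If $\underline\cM$ is $p$-symmetric, then $\limsup_{n\to\infty}\frac1n\Erw\ln Z(\G)\leq\cB_\thet(p)$.
\item[(ii)] If the planted distribution is $p$-symmetric, then $\lim_{n\to\infty}\frac1n\Erw\ln Z(\G)=\cB_\thet(p)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~4.4]{BCO}.
There it is assumed in addition that $\G$ and $\hat\G_\ell$ avoid short cycles with probability bounded away from zero and, for (ii), that $\underline\cM$ is $p$-symmetric.

\subsection{One replica and two}
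The theorem is a consequence of two inequalities, neither of which assumes any symmetry.
The first one concerns the quantity $A_\ell$ from (\ref{eqPlanted}).

\begin{proposition}\label{Prop_one}
For every $\ell$ we have $\liminf_{n\to\infty}A_\ell/n\geq\cB_\thet(p)$.
\end{proposition}

To state the second one, we measure the error in the marginals, the pair correlations and the abundance of short cycles by
\begin{gather*}
m_r(G)=\frac1n\sum_{x\in V}\TV{\mu_{G\marg x}-p^r_{G,x}},\qquad
s(G)=\frac1{n^2}\sum_{x,y\in V}\TV{\mu_{G\marg x,y}-\mu_{G\marg x}\tensor\mu_{G\marg y}},\\
\xi_r(G)=n^{-1/3}+\frac1n|\{x\in V:\partial^r[G,x]\mbox{ contains a cycle}\}|.
\end{gather*}
Since $\thet$ lives on trees, (\ref{eqLocal}) shows that $\Erw\xi_r(\G)\to0$ for each fixed $r$.

\begin{proposition}\label{Prop_two}
For every $r\geq1$ and every random $\GAM\in\cG$,
$$2\Erw\ln Z(\GAM)-\KL\GAM\G\leq2\Erw\cB_r(\GAM)+O\big(n(\Erw m_r(\GAM))^{1/2}\big)+O_r\big(n(\Erw s(\GAM)+\Erw\xi_r(\GAM))^{1/4}\big).$$
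\end{proposition}

\noindent
Both propositions are proved in Section~\ref{Sec_local}.

\subsection{Proof of Theorem~\ref{Thm_main}}
Let $\GAM_\ell=\G$ in case (i) and $\GAM_\ell=\hat\G_\ell$ in case (ii).
Either way, the hypothesis implies that $\bar\delta_\ell=\limsup_n\Erw\delta_\ell(\GAM_\ell)$ tends to $0$ as $\ell\to\infty$.
Projecting onto the first coordinate shows that $m_\ell\leq\delta_\ell$.
Hence, by the triangle inequality,
$$s(G)\leq3\delta_\ell(G),\qquad m_r(G)\leq\delta_\ell(G)+\frac1n\sum_{x\in V}\TV{p^r_{G,x}-p^\ell_{G,x}}.$$
For $r\leq\ell$ the last average is $\cT_\ell$-measurable, and so are $\cB_r$ and $\xi_r$.
These three therefore have the same expectations under $\GAM_\ell$ as under $\G$.
In particular, by (\ref{eqLocal}) the expectation of the average has a limit that is at most $\eps_r+\eps_\ell$.
Thus Proposition~\ref{Prop_two} gives
$$\limsup_{n\to\infty}\frac{2\Erw\ln Z(\GAM_\ell)-\KL{\GAM_\ell}\G}n\leq2b_r+O\big((\bar\delta_\ell+\eps_r+\eps_\ell)^{1/2}\big)+O_r\big(\bar\delta_\ell^{1/4}\big).$$
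Letting first $\ell\to\infty$ and then $r\to\infty$, we obtain from Lemma~\ref{Lemma_limit} that
\begin{equation}\label{eqKey}
\limsup_{\ell\to\infty}\limsup_{n\to\infty}\frac{2\Erw\ln Z(\GAM_\ell)-\KL{\GAM_\ell}\G}n\leq2\cB_\thet(p).
\end{equation}
In case (i) the divergence vanishes, and we are done.

In case (ii) the numerator equals $2A_\ell+D_\ell$ by (\ref{eqPlanted}).
Given $0<\alpha<1$, (\ref{eqKey}) and Proposition~\ref{Prop_one} provide an $\ell$ such that for all large $n$,
$$2A_\ell+D_\ell\leq(2\cB_\thet(p)+\alpha)n,\qquad A_\ell\geq(\cB_\thet(p)-\alpha)n.$$
As $D_\ell\geq0$, it follows that $D_\ell\leq3\alpha n$ and $|A_\ell-n\cB_\thet(p)|\leq\alpha n$.
Finally, by Lemma~\ref{Lemma_transport} and (\ref{eqPlanted}),
$$\Erw\ln Z(\G)=A_\ell+D_\ell+O(\sqrt{nD_\ell})=n\cB_\thet(p)+O(\sqrt\alpha\,n).$$
Since $\alpha$ was arbitrary, (ii) follows.\qed

\section{Rewiring within the local structure}\label{Sec_local}

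\subsection{Cells}
Fix $r\geq1$.
The \bemph{label} of a variable $x$ in $G$ is the ball $\partial^r[G,x]$ if this ball is acyclic, and the pair $(\partial^r[G,x],x)$ otherwise.
Thus, a variable that sees a cycle shares its label with no other.
The \bemph{colour} of the clone $(x,i)$, and also of its partner $G(x,i)$, is the pair formed by the label of $x$ and the number $i$.
A \bemph{cell} is a maximal set of factor graphs that induce the same colouring of $C_V\cup C_F$.

Consider a cell $\cC$.
For each colour $c$ that occurs, let $V_c$ be the set of variables that have a clone of colour $c$, and let $N_c=|V_c|$.
There are exactly $N_c$ clones of colour $c$ on either side.
The distributions $p^r_{G,x}$ and $p^r_{G,w}$ are the same for all $G\in\cC$, and we call them $p_x$ and $p_w$.
They take a common value $p_c$ on $V_c$ and on the constraint clones of colour $c$.
Likewise $\cB_r$ and $\xi_r$ have constant values $B$ and $\xi$ on $\cC$.
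With $\Phi_a=\Phi_{\psi_a}(p_{(a,1)},\ldots,p_{(a,d(a))})$,
\begin{equation}\label{eqB}
B=\sum_{x\in V}H(p_x)+\sum_{a\in F}\Phi_a-\sum_cN_cH(p_c).
\end{equation}
Only $O_r(1)$ colours stem from acyclic balls.
The others have $N_c=1$, and there are at most $\Delta\xi n$ of them.
As $\xi n\geq n^{2/3}$, we conclude that
\begin{equation}\label{eqSmall}
\sum_c\sqrt{N_c}\,\ln(2N_c)=O_r(\xi n).
\end{equation}

\begin{lemma}\label{Lemma_switch}
Let $G\in\cC$ and let $(x,i),(y,i)$ be clones of the same colour such that $x,y$ have distance greater than $2r+2$.
Then switching these clones yields a graph $G'\in\cC$.
\end{lemma}
\begin{proof}
As $x\neq y$, the two variables have the same acyclic ball $T$.
Hence the two clones have the same type, and their partners are $(a,j)$ and $(b,j)$ with the same $j$.
Delete these two edges to obtain $G_0$, and let $U(v,h)$ be the ball of radius $h$ around $v$ in $G_0$.
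We make two observations.
\begin{enumerate}
\item[(a)] Any two of $x,y,a,b$ have distance greater than $2r$ in $G_0$.
For the pairs $x,a$ and $y,b$ this is because a shorter path, being of odd length, would close a cycle of length at most $2r$ through the root of $T$.
For the other pairs it follows from the assumption.
\item[(b)] $U(x,r-1)\cong U(y,r-1)$ and $U(a,r-1)\cong U(b,r-1)$, since these balls can be read off $T$ after deleting the $i$th edge at its root.
\end{enumerate}
Let $v\in V$.
By (a), $U(v,r)$ contains at most one of $x,y,a,b$.
If it contains none of them at distance less than $r$ from $v$, then it is the ball around $v$ in both $G$ and $G'$.
Otherwise it contains one such node $z$, at distance $h<r$.
In each of $G,G'$ let $zz'$ be the edge at $z$ that is missing from $G_0$.
The ball around $v$ then consists of $U(v,r)$, $U(z',r-h-1)$ and this edge.
Indeed, if the two pieces met or were adjacent in $G_0$, then $z,z'$ would have distance at most $h+r+1+(r-h-1)=2r$, contrary to (a).
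Passing from $G$ to $G'$ replaces $z'$ by its counterpart under $x\leftrightarrow y$, $a\leftrightarrow b$.
By (b) this does not change the isomorphism class.
So every variable keeps its label, and consequently every clone keeps its colour.
\end{proof}

Let $K=(\Delta+1)^{2r+2}$, which bounds the number of nodes within distance $2r+2$ of any node.
Given $\sigma:V\to\Omega$ and $\eta:C_F\to\Omega$, let $M_{c,\omega}$ be the smaller of the two numbers
\begin{equation}\label{eqCounts}
|\{x\in V_c:\sigma(x)=\omega\}|,\qquad|\{w\in C_F\mbox{ of colour }c:\eta(w)=\omega\}|,
\end{equation}
and put $k_{c,\omega}=\max\{M_{c,\omega}-K,0\}$.

\begin{lemma}\label{Lemma_greedy}
There are at least $\prod_{c,\omega}k_{c,\omega}!$ graphs $G\in\cC$ such that $\sigma^G$ and $\eta$ agree on at least $\sum_{c,\omega}k_{c,\omega}$ clones.
\end{lemma}
\begin{proof}
For each $(c,\omega)$ select $k_{c,\omega}$ variable clones of colour $c$ whose variables have spin $\omega$.
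Start from any graph in $\cC$ and process the selected clones in a fixed order.
When it is the turn of $(x,i)$, the $h$th clone of the group $(c,\omega)$, choose a constraint clone $w$ of colour $c$ with $\eta(w)=\omega$ that has not been chosen before and whose current variable has distance greater than $2r+2$ from $x$.
Then switch so that $(x,i)$ is matched to $w$.
By Lemma~\ref{Lemma_switch} we remain in $\cC$.

A variable has at most one clone of colour $c$, so there are at least $M_{c,\omega}-(h-1)-K=k_{c,\omega}-h+1$ choices for $w$.
The step only removes the edges at $(x,i)$ and at $w$, and so the pairs formed in earlier steps survive.
Therefore distinct sequences of choices end in distinct graphs, in each of which $\sigma^G(w)=\eta(w)$ for all chosen $w$.
\end{proof}

Set $\Lambda=\sum_c\ln N_c!$.
Every $G\in\cC$ is a colour-preserving bijection.
Conversely, Lemma~\ref{Lemma_greedy} with $\sigma,\eta$ equal to the same constant gives $\ln|\cC|\geq\Lambda-K\sum_c\ln N_c$.
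So by (\ref{eqSmall}),
\begin{equation}\label{eqSize}
\Lambda-O_r(\xi n)\leq\ln|\cC|\leq\Lambda.
\end{equation}

\subsection{Proof of Proposition~\ref{Prop_one}}
Fix a cell $\cC$.
Independently for all nodes, draw $\SIGMA(x)$ from $p_x$ and $\ETA_a$ from the measure that attains $\Phi_a$.
Then
\begin{equation}\label{eqOne1}
H(\SIGMA,\ETA)+\Erw\ln\psi(\ETA)=\sum_xH(p_x)+\sum_a\Phi_a.
\end{equation}
Each count in (\ref{eqCounts}) is a sum of independent terms bounded by $\Delta$, with mean $N_cp_c(\omega)$ and variance $O(N_c)$.
Hence
\begin{equation}\label{eqOne2}
\Erw|k_{c,\omega}-N_cp_c(\omega)|=O_r(\sqrt{N_c}).
\end{equation}
Given $\SIGMA,\ETA$, choose $\GAM$ uniformly among the graphs described in Lemma~\ref{Lemma_greedy}.
By (\ref{eqStirling}), (\ref{eqSmall}) and (\ref{eqOne2}),
\begin{equation}\label{eqOne3}
H(\GAM|\SIGMA,\ETA)\geq\Erw\sum_{c,\omega}\ln k_{c,\omega}!\geq\Lambda-\sum_cN_cH(p_c)-O_r(\xi n).
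\end{equation}
Moreover, the expected number of clones on which $\SIGMA^{\GAM}$ and $\ETA$ differ is at most $\sum_cN_c-\Erw\sum_{c,\omega}k_{c,\omega}=O_r(\xi n)$.
Together with (\ref{eqHolder}) and Cauchy--Schwarz, this shows that
\begin{equation}\label{eqOne4}
\Erw\ln\psi(\SIGMA^{\GAM})\geq\Erw\ln\psi(\ETA)-O_r(\xi n),\qquad
H(\ETA|\GAM,\SIGMA)\leq\sum_{w\in C_F}H(\ETA(w)|\SIGMA^{\GAM}(w))=O_r(n\sqrt\xi).
\end{equation}
Now apply (\ref{eqGibbs}) to the pair $(\GAM,\SIGMA)$ and use the chain rule:
\begin{align*}
\ln\sum_{G\in\cC}Z(G)&\geq H(\GAM,\SIGMA)+\Erw\ln\psi(\SIGMA^{\GAM})\\
&=H(\SIGMA,\ETA)+H(\GAM|\SIGMA,\ETA)-H(\ETA|\GAM,\SIGMA)+\Erw\ln\psi(\SIGMA^{\GAM})\\
&\geq\Lambda+B-O_r(n\sqrt\xi)&&\mbox{[by (\ref{eqB}), (\ref{eqOne1}), (\ref{eqOne3}), (\ref{eqOne4})]}.
\end{align*}
Thus (\ref{eqSize}) yields $\ln\Erw[Z(\G)|\G\in\cC]\geq B-O_r(n\sqrt\xi)$.

If $r\geq\ell+2$, then the colour of $(x,1)$ determines $\partial^\ell[G,x]$ and the colour of $(a,1)$ determines $\partial^{\ell+1}[G,a]$.
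So every event in $\cT_\ell$ is a union of cells, and Jensen's inequality gives
$$A_\ell\geq\sum_{\cC}\pr[\G\in\cC]\ln\Erw[Z(\G)|\G\in\cC]\geq\Erw\cB_r(\G)-O_r\big(n\sqrt{\Erw\xi_r(\G)}\big)=nb_r-o(n).$$
Letting $r\to\infty$ and invoking Lemma~\ref{Lemma_limit} completes the proof.\qed

\subsection{Proof of Proposition~\ref{Prop_two}}
Suppose first that $\GAM$ takes all its values in one cell $\cC$, and abbreviate $m=\Erw m_r(\GAM)$, $s=\Erw s(\GAM)$.
Given $\GAM$, draw $\SIGMA,\SIGMA'$ independently from $\mu_{\GAM}$, and let $\ETA,\ETA'$ be the spins that they induce on $C_F$.
The equality case of (\ref{eqGibbs}), the chain rule and subadditivity give
\begin{align}
H(\GAM)+2\Erw\ln Z(\GAM)&=H(\GAM,\SIGMA,\SIGMA')+2\Erw\ln\psi(\ETA)\nonumber\\
&\leq2\sum_xH(\SIGMA(x))+2\sum_a\big(H(\ETA_a)+\Erw\ln\psi_a(\ETA_a)\big)+H(\GAM|\SIGMA,\SIGMA',\ETA,\ETA').\label{eqTwo1}
\end{align}

We begin with the two sums.
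A constraint clone $w$ is always matched to a variable $x$ with $p_x=p_w$.
So by convexity of the norm,
$$\sum_{x\in V}\TV{\cL(\SIGMA(x))-p_x}\leq mn,\qquad\sum_{w\in C_F}\TV{\cL(\ETA(w))-p_w}\leq\Delta mn.$$
The term for $a$ in (\ref{eqTwo1}) is at most the value of $\Phi_{\psi_a}$ at the marginals of $\ETA_a$.
Hence (\ref{eqHolder}), (\ref{eqPhi}) and Cauchy--Schwarz show that
\begin{equation}\label{eqTwo2}
\sum_xH(\SIGMA(x))+\sum_a\big(H(\ETA_a)+\Erw\ln\psi_a(\ETA_a)\big)\leq\sum_xH(p_x)+\sum_a\Phi_a+O(n\sqrt m).
\end{equation}

As for the last term, let $q_c\in\cP(\Omega^2)$ be the empirical distribution of the pairs $(\SIGMA(x),\SIGMA'(x))$, $x\in V_c$.
The bijection $\GAM$ preserves both colours and pairs of spins.
Given $\SIGMA,\SIGMA',\ETA,\ETA'$, this leaves at most $\prod_c\prod_{\omega,\omega'}(N_cq_c(\omega,\omega'))!$ possibilities.
By (\ref{eqStirling}) and (\ref{eqSmall}),
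\begin{equation}\label{eqTwo3}
H(\GAM|\SIGMA,\SIGMA',\ETA,\ETA')\leq\Lambda-\sum_cN_c\Erw H(q_c)+O_r(\xi n).
\end{equation}
It remains to compare $q_c$ with $p_c\tensor p_c$.
Write $\mu=\mu_{\GAM}$.
Given $\GAM$, the mean of $q_c$ is $\bar q_c=N_c^{-1}\sum_{x\in V_c}\mu_{\marg x}\tensor\mu_{\marg x}$, and the variance of $N_cq_c(\omega,\omega')$ is
$$\sum_{x,y\in V_c}\Big(\mu_{\marg x,y}(\omega,\omega)\,\mu_{\marg x,y}(\omega',\omega')-\mu_{\marg x}(\omega)\mu_{\marg y}(\omega)\,\mu_{\marg x}(\omega')\mu_{\marg y}(\omega')\Big)\leq2n^2s(\GAM).$$
We use this bound for the $O_r(1)$ colours that stem from acyclic balls, and the trivial bound for the at most $\Delta\xi n$ colours that do not.
This gives the first of the estimates
$$\sum_cN_c\Erw\TV{q_c-\bar q_c}=O_r(n\sqrt s+\xi n),\qquad\sum_cN_c\Erw\TV{\bar q_c-p_c\tensor p_c}\leq2\Delta mn;$$
the second one is the triangle inequality.
Since $H(p_c\tensor p_c)=2H(p_c)$ and $\xi\leq2$, (\ref{eqHolder}) and Cauchy--Schwarz yield
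\begin{equation}\label{eqTwo4}
\sum_cN_c\Erw H(q_c)\geq2\sum_cN_cH(p_c)-O(n\sqrt m)-O_r\big(n(s+\xi)^{1/4}\big).
\end{equation}
Combining (\ref{eqTwo1})--(\ref{eqTwo4}) with (\ref{eqB}) and (\ref{eqSize}), we arrive at
\begin{equation}\label{eqTwo5}
2\Erw\ln Z(\GAM)-\big(\ln|\cC|-H(\GAM)\big)\leq2B+O(n\sqrt m)+O_r\big(n(s+\xi)^{1/4}\big).
\end{equation}

For a general $\GAM$, apply (\ref{eqTwo5}) to the law of $\GAM$ conditioned on each cell, and average.
The term $\ln|\cC|-H(\GAM)$ becomes the divergence between the laws of $\GAM$ and $\G$ conditioned on $\cC$.
By the chain rule its average is at most $\KL\GAM\G$.
The error terms are concave in $m,s,\xi$, and so the proposition follows from Jensen's inequality.\qed

\end{document}
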